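\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\glo}{\underline{\gamma}}
\newcommand{\gup}{\overline{\gamma}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title[Uniform asymptotic normality of the GEV MLE]{On the exact range of uniform asymptotic normality of the maximum likelihood estimator for the Generalized Extreme-Value distribution}
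\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The maximum likelihood estimator for the three-parameter Generalized Extreme-Value (GEV) distribution is known to be asymptotically normal at each fixed parameter with shape above $-1/2$. We determine how far this holds uniformly, without restricting the parameter space. Along an arbitrary sequence of true parameters with shapes $\gamma_n$, the estimator exists and is asymptotically normal without bias if and only if $\sqrt n(1+\gamma_n)\to\infty$ and $\max(\gamma_n,0)=o(\sqrt n/\log n)$. The limit laws at both edges are identified. We also find the sharp thresholds for existence, for consistency, and for normality after standardization by the Fisher information.
\end{abstract}

\maketitle

\section{Introduction}

Confidence statements are made without knowledge of the true parameter, so a limit theorem supports them only to the extent that it holds uniformly. Uniformity is especially doubtful when the support of the distribution moves with the parameter. We study the question for the Generalized Extreme-Value (GEV) family,
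\[
  G_\theta(x)=\exp\Bigl\{-\Bigl(1+\gamma\,\frac{x-\mu}{\sigma}\Bigr)^{-1/\gamma}\Bigr\},
  \qquad \sigma+\gamma(x-\mu)>0,
\]
where $\theta=(\gamma,\mu,\sigma)\in\R\times\R\times(0,\infty)$. Throughout, formulas are extended by continuity to zero values of the shape. The likelihood is unbounded. Following \citet{Dom15}, we call a \emph{maximum likelihood estimator} (MLE) any local maximizer, with positive likelihood, over the whole parameter space.

The theory at a fixed true parameter $\theta_0$ is well developed. The Fisher information was computed by \citet{PW80}. \citet{Smi85} studied a class of non-regular models that includes the range $-1<\gamma_0<0$. Building on \citet{Woo72,Woo74}, he found that for $-1<\gamma_0\le-1/2$ the endpoint is estimated so accurately that the other parameters behave as if it were known. \citet{Dom15} proved that a consistent local maximizer exists if $\gamma_0>-1$. He noted that none can exist if $\gamma_0<-1$, and he left the case $\gamma_0=-1$ aside.

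Our starting point is the main result of \citet[Proposition~3.3]{BS17}: for $\gamma_0>-1/2$, the maximizer over a compact neighbourhood of $\theta_0$ is asymptotically normal, with the inverse Fisher information as covariance matrix. \citet{DF19} extended this to block maxima, and \citet{ZS22} addressed uniqueness and global optimality, both for fixed $\gamma_0>-1/2$. \citet{RS26} dispense with compactness in a Fr\'echet regression model, where the support is fixed. In all of these papers the true shape is held fixed. They do not say whether the normal approximation is uniform across $\gamma_0=-1/2$, where the information is infinite, nor what happens as $\gamma_0$ approaches $-1$ or $\infty$.

We let the true parameter $\theta_n=(\gamma_n,\mu_n,\sigma_n)$ be an arbitrary sequence. Our main result, Theorem~\ref{thm:an}, is that the MLE exists and is asymptotically normal without bias if and only if
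\begin{equation}\label{eq:range}
  \sqrt n\,(1+\gamma_n)\to\infty
  \qquad\text{and}\qquad
  \frac{(\gamma_n)_+\log n}{\sqrt n}\to0 .
\end{equation}
It is then unique, and the linear expansion of \citet{BS17} holds, with an influence function that extends continuously below $-1/2$. The usual confidence intervals are therefore uniformly valid on sets that exhaust the region $\gamma>-1$.

We also describe what happens outside \eqref{eq:range}. At $\gamma_0=-1$, the probability that an MLE exists tends to $1/2$. For large shapes, the MLE is consistent if and only if $\gamma_n=o(n/\log n)$, and it ceases to exist at $\gamma_n\approx0.3505\,n/\log n$. Standardizing all three parameters jointly by the Fisher information is much more fragile: the result is asymptotically standard normal if and only if $(1+2\gamma_n)\log n\to\infty$ and $\Gamma(2\gamma_n+3)=o(n)$.

As in \citet{BS17}, the sample is drawn from the GEV family itself. Block maxima that are only approximately GEV distributed are not considered.

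Section~\ref{sec:comp} presents the inequality that takes the place of compactness. The results on the MLE are stated in Section~\ref{sec:mle} and those on confidence sets in Section~\ref{sec:conf}. The proofs occupy Appendices~\ref{app:comp} to~\ref{app:conf}.

\section{The likelihood equations and a comparison inequality}\label{sec:comp}

Let $X_1,\dots,X_n$ be independent with distribution $G_{\theta_n}$. Then the variables $E_i=-\log G_{\theta_n}(X_i)$ are unit exponential. Put $V_i=\log E_i$. We write $\Pn$ for the sample average and $P$ for the expectation with respect to a generic pair $(E,V)$. For a candidate parameter $\theta$ with log-density $\ell_\theta$, put $u=-\log G_\theta(x)$ and $v=\log u$. Define
\begin{gather*}
  \psi(v)=\begin{pmatrix}e^v-1\\ (e^v-1)v-1\end{pmatrix},\qquad
  k_\gamma(v)=\int_0^v(v-y)e^{\gamma y}\,dy=\frac{e^{\gamma v}-1-\gamma v}{\gamma^2}\ge0,\\
  \phi_\gamma(v)=v+(1+\gamma-e^v)\,k_\gamma(v).
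\end{gather*}
The likelihood equations are equivalent to $\Pn\psi(v)=0$ and $\Pn\phi_\gamma(v)=0$; see Lemma~\ref{lem:path}. Direct calculation gives
\begin{equation}\label{eq:phi}
  \gamma^2\phi_\gamma(v)=u^\gamma(1+\gamma-u)+\psi_1(v)+\gamma\psi_2(v).
\end{equation}
We have $P\psi(V)=0$, and $P\phi_t(V)=0$ for every $t>-1$.

\begin{proposition}[Comparison]\label{prop:comp}
Let $t>-1$ and let $h:\R\to\R$ be strictly increasing. Suppose that $\psi(h(V))$ and $\phi_t(h(V))$ are integrable and that $P\psi(h(V))=0$.
\begin{enumerate}[(a)]
\item If $h$ is strictly concave, then $P\phi_t(h(V))>0$.
\item If $h$ is strictly convex and $t\le1$, then $P\phi_t(h(V))<0$.
\end{enumerate}
\end{proposition}

The proof, in Appendix~\ref{app:comp}, counts sign changes by the method of \citet{KN63}. The comparison of distributions through convex transformations goes back to \citet{vZ64}.

\subsection*{The role of convexity}
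For a given endpoint of the support, the GEV model reduces to a Gumbel location-scale model. The likelihood can thus be profiled down to one dimension, as is classical for the Weibull family \citep{RAK74}. The fitted values $v_i$ are then an increasing function of the true values $V_i$. This function is convex on one side of the true endpoint and concave on the other. Bounded families of convex functions are compact however large the parameters are, and Proposition~\ref{prop:comp} identifies their limits. In this way we locate all local maximizers at once, without comparing values of the likelihood.

\section{Maximum likelihood estimator along a sequence of GEV distributions}\label{sec:mle}

Let $\Psi=\Gamma'/\Gamma$ and let $\Phi$ be the standard normal distribution function. For $r\in[0,1]$, put
\[
  \tau(r)=1-r\{\Psi(1+r)-\Psi(1)\},\qquad
  F(r)=r\tau(r)=r-\sum_{j\ge1}\frac{r^3}{j(j+r)} .
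\]
The function $\tau$ decreases strictly from $1$ to $0$, and $F$ is strictly concave with $F(0)=F(1)=0$. Let $\kappa^*\approx0.3505$ be the maximum of $F$, attained at $r^*\approx0.551$.

\begin{proposition}[Existence, uniqueness and consistency]\label{prop:cons}
Suppose that $\sqrt n(1+\gamma_n)\to\nu\in[-\infty,\infty]$ and $(\gamma_n)_+\log n/n\to\kappa\in[0,\infty]$.
\begin{enumerate}[(a)]
\item If $\kappa<\kappa^*$, the probability that there is exactly one MLE tends to $\Phi(\pi\nu/\sqrt6)$, and the probability that there are several tends to zero. If $\kappa>\kappa^*$, the probability that there is an MLE tends to zero.
\item On the event that an MLE $\hat\theta_n$ exists, the following limits hold in probability. If $\kappa=0$, then $\sup_x|G_{\hat\theta_n}(x)-G_{\theta_n}(x)|\to0$ and $(\hat\gamma_n-\gamma_n)/(1+|\gamma_n|)\to0$. If $0<\kappa\le\kappa^*$, then $\gamma_n/\hat\gamma_n$ tends to the largest root of $F(r)=\kappa$, which is less than one.
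\end{enumerate}
\end{proposition}

To describe the limit law, put $c_0=\Psi(2)$ and
\[
  J=\begin{pmatrix}1&c_0\\c_0&c_0^2+\pi^2/6\end{pmatrix},\qquad
  B_\gamma=\begin{pmatrix}0&-\gamma\\1&0\\\gamma&-1\end{pmatrix},\qquad
  D_\gamma=\diag(1+\gamma_+,\,1,\,1+\gamma_+).
\]
The matrix $J$ is the covariance matrix of $\psi(V)$. Let $\dot\ell_\theta$ and $I_\theta$ denote the score vector and the Fisher information, and define
\[
  \iota_\gamma(E)=
  \begin{cases}
    I_{(\gamma,0,1)}^{-1}\,\dot\ell_{(\gamma,0,1)}\bigl((E^{-\gamma}-1)/\gamma\bigr)&\text{if }\gamma>-1/2,\\[1mm]
    -B_\gamma J^{-1}\psi(\log E)&\text{if }\gamma\le-1/2,
  \end{cases}
  \qquad \Sigma(\gamma)=P\iota_\gamma\iota_\gamma^T .
\]
By Lemma~\ref{lem:cov}, the matrix $D_\gamma^{-1}\Sigma(\gamma)D_\gamma^{-1}$ is continuous on the compact interval $[-1,\infty]$, with positive diagonal entries. We have $\Sigma_{11}(\gamma)=6\gamma^2/\pi^2$ for $\gamma\le-1/2$ and $\Sigma_{11}(\gamma)\sim6\gamma^2/\pi^2$ as $\gamma\to\infty$.

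\begin{theorem}[Asymptotic normality]\label{thm:an}
For any sequence $\theta_n$ in $\R\times\R\times(0,\infty)$, the following statements are equivalent.
\begin{enumerate}[(a)]
\item Condition~\eqref{eq:range} holds.
\item There is an estimator $\hat\theta_n$ that is an MLE with probability tending to one and satisfies $\sqrt n(\hat\gamma_n-\gamma_n)/\Sigma_{11}(\gamma_n)^{1/2}\dto N(0,1)$.
\end{enumerate}
If they hold, the MLE is unique with probability tending to one, and
\begin{equation}\label{eq:expansion}
  \sqrt n\,D_{\gamma_n}^{-1}
  \begin{pmatrix}\hat\gamma_n-\gamma_n\\(\hat\mu_n-\mu_n)/\sigma_n\\\hat\sigma_n/\sigma_n-1\end{pmatrix}
  =\frac1{\sqrt n}\sum_{i=1}^nD_{\gamma_n}^{-1}\iota_{\gamma_n}(E_i)+o_\Prob(1).
\end{equation}
The Prokhorov distance between the law of this vector and $N_3\bigl(0,D_{\gamma_n}^{-1}\Sigma(\gamma_n)D_{\gamma_n}^{-1}\bigr)$ tends to zero.
\end{theorem}

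The two parts of \eqref{eq:range} are needed for different reasons. At the lower edge, the estimator may fail to exist. At the upper edge, the fitted density has a sharp mode that is placed on the smallest observation, and this single observation biases the fit.

\begin{proposition}[The edges of the range]\label{prop:edge}\leavevmode
\begin{enumerate}[(a)]
\item If $\sqrt n(1+\gamma_n)\to\nu\in\R$, then, given that the MLE exists, $\sqrt n(1+\hat\gamma_n)$ converges weakly to the $N(\nu,6/\pi^2)$ distribution conditioned on $(0,\infty)$.
\item If $\gamma_n\log n/\sqrt n\to\rho\in(0,\infty)$, then $\sqrt n(\hat\gamma_n/\gamma_n-1)\dto N(3\rho/\pi^2,6/\pi^2)$. If $\rho=\infty$ and $\gamma_n=o(n/\log n)$, then $\sqrt n(\hat\gamma_n/\gamma_n-1)\to\infty$ in probability.
\end{enumerate}
\end{proposition}

The proofs have three steps. Lemma~\ref{lem:limit} identifies the possible limits of solutions of the likelihood equations. Lemma~\ref{lem:unique} decides which solutions are local maximizers. Appendix~\ref{app:law} supplies the expansions and completes the three proofs.

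\begin{remark}
For fixed $\theta_0$ with $\gamma_0>-1$, Lemma~\ref{lem:unique} gives existence, uniqueness and consistency almost surely. The maximizer over a compact set in \citet{BS17} is consistent, so it eventually coincides with our estimator. Theorem~\ref{thm:an} thus contains their Proposition~3.3.
\end{remark}

\begin{remark}
We do not determine the probability of existence in the tied case $\kappa=\kappa^*$. Nor do we derive the non-Gaussian limit of the estimated endpoint, for which see \citet{Woo74} and \citet{Smi85} at fixed $\gamma_0\in(-1,-1/2)$. Neither is needed for the statements above.
\end{remark}

\section{Confidence sets}\label{sec:conf}

\begin{corollary}[Uniform coverage]\label{cor:ci}
Let $a_n\to\infty$ and $z>0$. The coverage probability of each of the intervals
\[
  \hat\gamma_n\pm z\sqrt{\Sigma_{11}(\hat\gamma_n)/n},\qquad
  \hat\mu_n\pm z\hat\sigma_n\sqrt{\Sigma_{22}(\hat\gamma_n)/n},\qquad
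  \hat\sigma_n\pm z\hat\sigma_n\sqrt{\Sigma_{33}(\hat\gamma_n)/n}
\]
tends to $2\Phi(z)-1$, uniformly over all $\theta$ with $-1+a_n/\sqrt n\le\gamma\le\sqrt n/(a_n\log n)$.
\end{corollary}

\begin{proof}
Every sequence $\theta_n$ in these sets satisfies \eqref{eq:range}. By \eqref{eq:expansion} and Lemma~\ref{lem:cov}, we have $\hat\sigma_n/\sigma_n\to1$ and $\Sigma_{jj}(\hat\gamma_n)/\Sigma_{jj}(\gamma_n)\to1$ in probability. Apply Theorem~\ref{thm:an} and Slutsky's lemma.
\end{proof}

The limiting covariance matrix in Theorem~\ref{thm:an} is singular if $\gamma_n$ tends to a point of $[-1,-1/2]\cup\{\infty\}$. Joint confidence regions therefore require a finer result.

\begin{theorem}[Joint regions]\label{thm:joint}\leavevmode
\begin{enumerate}[(a)]
\item Let $\gamma_n>-1/2$. Then $\sqrt n\,I_{\theta_n}^{1/2}(\hat\theta_n-\theta_n)$ converges weakly to the trivariate standard normal distribution if and only if
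\[
  (1+2\gamma_n)\log n\to\infty\qquad\text{and}\qquad\Gamma(2\gamma_n+3)=o(n).
\]
\item If $\liminf\gamma_n\ge-1/2$ and $\limsup\gamma_n/\log n\le1/2$, then $2n\,\Pn(\ell_{\hat\theta_n}-\ell_{\theta_n})\dto\chi^2_3$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:conf}; no converse to (b) is claimed. The upper threshold in (a) is asymptotic to $\log n/(2\log\log n)$ and is caused by the curvature of the usual parameterization. The likelihood ratio does not depend on the parameterization and remains valid further out. The bound $\frac12\log n$ in (b) comes from Lindeberg's condition for sums of high powers of the $E_i$. Transitions of this type are familiar from sums of random exponentials \citep{BBM05}.

\appendix

\section{Proof of Proposition~\ref{prop:comp}}\label{app:comp}

Put $\zeta(v)=v+1-e^{-v}$. This function is strictly increasing, and $\psi'(v)=e^v(1,\zeta(v))^T$. For $d\in\R$, the function
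\[
  \Delta_d(v)=\Prob\{h(V)+d>v\}-\Prob(V>v)
\]
has the sign of $h(v)+d-v$. By Fubini's theorem, $Pf(h(V))-Pf(V)=\int f'\Delta_0$ for $f\in\{\psi_1,\psi_2,\phi_t\}$. In particular, $\int e^v\Delta_0=\int e^v\zeta\Delta_0=0$, which is impossible unless $\Delta_0$ changes sign at least twice. So it changes sign exactly twice, at $v_1<v_2$ say. The pattern is $(-,+,-)$ if $h$ is concave and $(+,-,+)$ if $h$ is convex.

\step{Case $t\le1$.} Put $\eta(v)=e^{-v}\phi_t'(v)$. From \eqref{eq:phi}, with $u=e^v$,
\[
  \frac{\eta'}{\zeta'}=(1+t)u^t\Bigl(\frac1{1+u}-\frac1t\Bigr)+\frac1t,\qquad
  \Bigl(\frac{\eta'}{\zeta'}\Bigr)'=-(1+t)u^t\Bigl\{1-\frac t{1+u}+\frac u{(1+u)^2}\Bigr\}<0 .
\]
The second formula also holds at $t=0$. Thus $\eta$ is a strictly concave function of $\zeta$. Choose $c_1,c_2$ such that $\eta-c_1-c_2\zeta$ vanishes at $v_1$ and $v_2$. Its sign pattern is then $(-,+,-)$. Since $P\phi_t(h(V))=\int e^v(\eta-c_1-c_2\zeta)\Delta_0$, both claims follow.

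\step{Case $t>1$, $h$ concave.} For $p\ge0$, put $m(p)=Pe^{ph(V)}<\infty$ and
\[
  N_d(p)=\int e^{pv}\Delta_d(v)\,dv=\frac{e^{pd}m(p)-\Gamma(1+p)}{p},\qquad N_d(0)=Ph(V)+d-PV.
\]
We claim that, for $p_1<p_2<p_3$,
\begin{equation}\label{eq:quasi}
  N_d(p_1)\ge0\ \text{ and }\ N_d(p_3)\ge0\quad\Longrightarrow\quad N_d(p_2)>0 .
\end{equation}
Indeed, $\Delta_d$ is then positive on a non-empty interval and negative outside its closure. There are $c_1,c_3\ge0$ such that $e^{p_2v}-c_1e^{p_1v}-c_3e^{p_3v}$ has the same sign as $\Delta_d$. Integrating against $\Delta_d$ gives \eqref{eq:quasi}.

The equations $P\psi(h(V))=0$ say that $N_0(1)=0$ and $N_0'(1)=N_0(0)$. Suppose $N_0(t)\ge0$. By \eqref{eq:quasi}, $N_0>0$ on $(1,t)$, so that $N_0(0)=N_0'(1)\ge0$. Applying \eqref{eq:quasi} at $(0,1,t)$ gives $N_0(1)>0$, a contradiction. Hence $N_0(t)<0$, and there is $d>0$ with $N_d(t)=0$. As $N_d(1)>0$, \eqref{eq:quasi} forces $N_d(1+t)<0$. Therefore
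\[
  m(1+t)<e^{-(1+t)d}\,\Gamma(2+t)<(1+t)e^{-td}\,\Gamma(1+t)=(1+t)\,m(t).
\]
By \eqref{eq:phi}, this means $P\phi_t(h(V))>0$. \qed

\section{Profile likelihood of the GEV family}\label{app:profile}

From now on we write $g=\gamma_n$. By equivariance we take $(\mu_n,\sigma_n)=(0,1)$, so that $X_i=(E_i^{-g}-1)/g$. We use one sequence $E_1,E_2,\dots$ for all $n$, and $C$ denotes a positive constant that may change from line to line. Every assertion may be checked along subsequences, so we may assume that any sequence of real numbers we meet converges in $[-\infty,\infty]$.

By the strong law and the Borel--Cantelli lemma, the following hold almost surely. We have $\Pn\dto P$, $\Pn E^p\to\Gamma(1+p)$ for all $p>-1$, $\Pn e^{0.9E}=O(1)$ and $E_{\max}\sim\log n$. For large $n$,
\begin{equation}\label{eq:as}
  n^{-3}\le E_{\min}\le n^{-3/4},\qquad |E_i-E_j|\ge n^{-4}\quad(i\ne j).
\end{equation}
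By Markov's inequality under $\Pn$, it follows that, for large $n$,
\begin{equation}\label{eq:counts}
  \#\{i:E_i>E_{\max}/2\text{ or }E_i<n^{-1/2}\}\le n^{2/3},\qquad \#\{i:E_i<eE_{\min}\}\le n^{1/3}.
\end{equation}
Let $(\tilde m,\tilde r)$ be the Gumbel maximum likelihood estimator, which solves $\Pn\psi(m+rV)=0$. It is standard that $(\tilde m,\tilde r)\to(0,1)$ almost surely and that
\begin{equation}\label{eq:gumbel}
  \sqrt n\,(\tilde m,\tilde r-1)^T=-J^{-1}\sqrt n\,\Pn\psi(V)+o_\Prob(1),\qquad (J^{-1})_{22}=6/\pi^2 .
\end{equation}
Put $\tilde\gamma=g/\tilde r$. This is the estimator of the shape when the endpoint is known. In Appendices~\ref{app:profile} to~\ref{app:unique} we fix an outcome for which the almost sure statements hold, and we take $n$ large.

The sample has observations of both signs, so every $\theta$ with positive likelihood has $0$ in its support. Such $\theta$ are smoothly parameterized by $(\lambda,b,a)\in\R\times\R\times(0,\infty)$ through
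\[
  v=b+aw,\qquad w=-\lambda^{-1}\log(1+\lambda x),\qquad \ell=\log a+\lambda w+v-e^v .
\]
The true parameter is $(g,0,1)$, and
\begin{equation}\label{eq:coord}
  \gamma=\lambda/a,\qquad \mu=(e^{\gamma b}-1)/\lambda,\qquad \sigma=e^{\gamma b}/a .
\end{equation}
The likelihood is positive if and only if $\lambda\in\Lambda_n=(-1/X_{\max},-1/X_{\min})$. Differentiating the identity $w=-\int_0^x(1+\lambda y)^{-1}dy$ gives
\begin{equation}\label{eq:dw}
  \partial_\lambda w=k_\lambda(w),\qquad \partial_\lambda^2w=2j_\lambda(w),\qquad\text{where } j_\lambda(w)=\int_0^wk_\lambda'(y)^2\,dy .
\end{equation}
For fixed $\lambda\in\Lambda_n$, the function $\Pn\ell$ is strictly concave and coercive in $(b,a)$. Its maximizer is smooth in $\lambda$ and is characterized by
\begin{equation}\label{eq:path}
  \Pn\psi(v)=0 .
\end{equation}
We call this curve the \emph{path} and write $L(\lambda)$ for the value of $\Pn\ell$ on it. The MLEs are exactly the local maximizers of $L$. Put $S=\Pn\phi_\gamma(v)$ and $M_p=\Pn u^p$.

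\begin{lemma}\label{lem:path}\leavevmode
\begin{enumerate}[(a)]
\item The derivative $L'(\lambda)$ is a positive multiple of $S$.
\item Along the path, $\lambda\mapsto\gamma$ is an increasing bijection from $\Lambda_n$ to $\R$, and $g$ is mapped to $\tilde\gamma$.
\item We have $v_i=h_n(V_i)$ for an increasing function $h_n$ on an interval containing the $V_i$, and
\begin{equation}\label{eq:ode}
  h_n''/h_n'=\gamma h_n'-g .
\end{equation}
The function $h_n$ is convex if $\gamma\ge\tilde\gamma$ and concave if $\gamma\le\tilde\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\partial_\lambda\ell=\xi'(v)+(1-u)\xi(v)$ with $\xi(v)=ak_\lambda((v-b)/a)$. This $\xi$ differs from $a^{-1}e^{-\gamma b}k_\gamma$ by an affine function, which contributes nothing by \eqref{eq:path}. Moreover, $k_\gamma'+(1-u)k_\gamma=\phi_\gamma$.

(b) For $\lambda_1<\lambda_2$, write $v^{(2)}=h(v^{(1)})$ for the corresponding functions of $x$. Differentiation gives
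\begin{equation}\label{eq:two}
  \frac{h''}{h'}=\gamma_2h'-\gamma_1=\frac{\lambda_2-\lambda_1}{a_1(1+\lambda_2x)}>0 .
\end{equation}
So $\gamma_2>\gamma_1$ as soon as $h'=1$ somewhere. Suppose that $h'\ne1$ on the range of the sample. Then $h(v)-v$ is strictly monotone there, and it has a zero $v_0$ by the first equation in \eqref{eq:path}. The integrals of $e^y\{\zeta(y)-\zeta(v_0)\}$ from $v_i^{(1)}$ to $v_i^{(2)}$ have a common sign and do not all vanish. But they sum to zero by \eqref{eq:path}, a contradiction.

By \eqref{eq:path}, the $v_i$ are bounded uniformly in $\lambda$. Since $\gamma(v_i-v_j)=\log\{(1+\lambda X_j)/(1+\lambda X_i)\}$, we get $|\gamma|\to\infty$ at both ends of $\Lambda_n$. At $\lambda=g$ we have $w=V$, so that $\gamma=\tilde\gamma$.

(c) Apply the identities in \eqref{eq:two} with the true parameter as first point.
\end{proof}

We index the path by $\gamma$ and call a point \emph{critical} if $S=0$. By \eqref{eq:path}, we have $u_i\le n$ and $\Pn(1+u)|v|\le C$. By \eqref{eq:phi},
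\begin{equation}\label{eq:S}
  \gamma^2S=(1+\gamma)M_\gamma-M_{1+\gamma}.
\end{equation}
Hence $S<0$ if $\gamma\le-1$. If $\gamma>0$, then, using $M_\gamma\le M_{1+\gamma}^{\gamma/(1+\gamma)}$ for the second implication,
\begin{equation}\label{eq:umax}
  S\le0\ \Longrightarrow\ u_{\max}\ge1+\gamma,\qquad\quad
  S\ge0\ \Longrightarrow\ u_{\max}\le(1+\gamma)\,n^{1/(1+\gamma)} .
\end{equation}
If $-1<\gamma<0$, Jensen's inequality gives $1/C\le M_{1+\gamma}\le1$, so that
\begin{equation}\label{eq:umin}
  S\le0\ \Longrightarrow\ u_{\min}^\gamma\le n/(1+\gamma).
\end{equation}

\begin{lemma}\label{lem:hess}
At a critical point, minus the Hessian of $\Pn\ell$ is equivalent to the following quadratic form in $(c,\alpha,\beta)$, in which $k=k_\gamma(v)$ and $j=j_\gamma(v)$:
\begin{equation}\label{eq:H1}
  \Pn\bigl[\beta^2+u(ck+\alpha+\beta v)^2+2c\beta(u-1)k+2c^2\{(u-1-\gamma)j-k\}\bigr].
\end{equation}
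If $\gamma\ne0$, it is also equivalent to
\begin{align}
  H&=\beta^2+2c\beta\gamma M_\gamma+c^2\gamma\,\Pn u^{2\gamma}(u-1-\gamma)+\Pn u(cu^\gamma+\alpha+\beta v)^2\label{eq:H2}\\
   &=\beta^2+\Pn u(\alpha+\beta v)^2+2c\{\beta\gamma M_\gamma+\Pn u^{1+\gamma}(\alpha+\beta v)\}\notag\\
   &\qquad+c^2(1+\gamma)(M_{1+2\gamma}-\gamma M_{2\gamma}).\label{eq:H3}
\end{align}
For large $n$, every MLE satisfies $\gamma\ge\glo:=-1+n^{-2}$.
\end{lemma}

\begin{proof}
At a critical point we may use any smooth coordinates. Standardize the data by the fitted location and scale, so that the point becomes $(\lambda,b,a)=(\gamma,0,1)$. Differentiating twice in the direction $(c,\alpha,\beta)$ with \eqref{eq:dw} gives \eqref{eq:H1}.

For $\gamma\ne0$, use coordinates $(s,m,r)$ near $(0,0,1)$ in which $v$ is replaced by $v^*=m+r\{v-\gamma^{-1}\log(1+su^\gamma)\}$. Up to a term free of $(s,m,r)$, the log-density is $\log r-\log(1+su^\gamma)+v^*-e^{v^*}$. Differentiate twice in the direction $(-\gamma c,\alpha,\beta)$ and use $\Pn u^\gamma(u-1)=\gamma M_\gamma$ to obtain \eqref{eq:H2} and \eqref{eq:H3}.

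Finally, let $\eps=1+\gamma\in(0,1/2)$ at an MLE. Then $1/(C\eps)\le M_\gamma\le1/\eps$, $M_{2\gamma}\le nM_\gamma^2$ and $M_{1+2\gamma}\le1+M_{2\gamma}$. Also $\Pn uv^2\le C\log n$ and $\Pn u^\eps|v|\le C$. The form \eqref{eq:H3} with $\alpha=0$ is nonnegative, so its discriminant satisfies $\{1/(C\eps)-C\}_+^2\le Cn\log n/\eps$. This implies $\eps\ge n^{-2}$.
\end{proof}

For $t>-1/2$, let $\Ic(t)$ be the Fisher information in the coordinates $(\lambda,b,a)$ at $(t,0,1)$. It is the covariance matrix of the score $(\phi_t(V),-\psi(V)^T)^T$. Integration by parts shows that it is the matrix of the positive definite form
\begin{equation}\label{eq:gram}
  P\{\xi'(V)^2+E\,\xi(V)^2\},\qquad \xi(v)=ck_t(v)+\alpha+\beta v .
\end{equation}
Its lower right $2\times2$ block is $J$. Since $(k_t')^2=2k_t+2tj_t$, the form \eqref{eq:gram} also equals \eqref{eq:H1} with $(\Pn,\gamma,v)$ replaced by $(P,t,V)$.

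\section{Consistency}\label{app:cons}

Call a point of the path \emph{ascending} if $\gamma\ge\glo$ and $(\gamma-\tilde\gamma)S\ge0$. At such a point, either $h_n$ is convex and $S\ge0$, or $h_n$ is concave and $S\le0$. We refer to these as the convex and the concave case. Every MLE is ascending. Uniform integrability (u.i.) is understood with respect to the measures $\Pn$.

\begin{lemma}\label{lem:limit}
Every sequence of ascending points has a subsequence along which $\gamma\to t\in[-1,\infty]$ and $h_n\to h$ locally uniformly, with the following properties.
\begin{enumerate}[(a)]
\item If $t<\infty$, then $h(v)=v$, $g\to t$, and $(u-1)v$ is u.i.
\item If $t=\infty$, then $h(v)=rv-\log\Gamma(1+r)$ with $r=\lim g_+/\gamma\in[0,1]$, and
\[
  n^{-1}u_{\max}\log u_{\max}\to\tau(r)\le\liminf\gamma\log n/n .
\]
The $u_i$ other than $u_{\max}$ are at most $n^{o(1)}$, and the average of their squares is bounded. If the points are critical, then $\gamma\log n/n\to\tau(r)$, and hence $g_+\log n/n\to F(r)$.
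\end{enumerate}
\end{lemma}

\begin{proof}
Since $(u-1)v\ge0$ has mean one and $h_n$ is increasing, $h_n(v)$ is bounded for each fixed $v$. Pass to a subsequence that stays in the convex case or in the concave case. Then $h_n'$ is locally bounded, and we may assume that $h_n\to h$ locally uniformly. By \eqref{eq:path}, $u$ is u.i., so $Pe^{h(V)}=1$. If $h$ is affine with slope $r$, it therefore has the form in (b), and
\begin{equation}\label{eq:affine}
  P\{(e^{h(V)}-1)h(V)\}=1-\tau(r),
\end{equation}
where $\tau$ is defined for $r>1$ by the same formula and is negative there. So if $h$ is affine and $(u-1)v$ is u.i., then $h$ is the identity.

In the concave case, $h_n(v)\le C+Cv_+$, so all positive powers of $u$ are u.i. In the convex case, $h_n(v)\ge-C-Cv_-$, so all powers of $v_-$ are u.i. We also need the bounds
\begin{align}
  0\le\gamma h_n'(v)-g_+&\le1/(V_{\max}-v)&&\text{(convex case, $\gamma>0$, $v<V_{\max}$)},\label{eq:blow+}\\
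  0\le|\gamma|h_n'(v)-g_-&\le1/(v-V_{\min})&&\text{(concave case, $\gamma<0$, $v>V_{\min}$)}.\label{eq:blow-}
\end{align}
They hold because, by \eqref{eq:ode}, the middle term $y$ is nonnegative and satisfies $y'\ge y^2$, respectively $y'\le-y^2$, while it stays finite on $[V_{\min},V_{\max}]$.

\step{Case I: $t<\infty$, except the concave case with $t=-1$.}
We first show that $g$ is bounded and $(u-1)v$ is u.i. Note that if $|g|\to\infty$, then \eqref{eq:ode} and the local boundedness of $h_n'$ force $h_n'\to0$ locally uniformly, so that $h\equiv0$.

In the concave case with $-1<t\le0$, the inequality $S\le0$ and the control of the upper tail give $\Pn k_\gamma(v)=O(1)$. Now $k_\gamma(v)/|v|$ increases as $v$ decreases on $(-\infty,0)$, and it tends to $k_t(v)/|v|\ge|v|/2$. Hence $v_-$ is u.i. In the convex case with $t\ge0$, the inequality $S\ge0$ and the control of the lower tail give $\Pn uk_\gamma(v)=O(1)$, and in the same way $uv_+$ is u.i. In both situations $(u-1)v$ is u.i., so $h\not\equiv0$ and $g$ is bounded.

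Now consider the concave case with $t>0$ and the convex case with $t<0$. Suppose $|g|\to\infty$, so that $h\equiv0$. In the convex case we then have $h_n(v)\ge-C-v_-/2$. In both cases, $M_\gamma\to1$ and $M_{1+\gamma}\to1$. Thus $\gamma^2S\to t$, which is the wrong sign. So $g$ is bounded. By \eqref{eq:ode}, $h_n'\le g/\gamma\le C$, and $(u-1)v$ is u.i.

Let $g\to g_0$. Then $P\psi(h(V))=0$, and $h''=h'(th'-g_0)$ with $h'>0$ on all of $\R$. Suppose that $h$ is not affine, so that $h''$ has no zero. If $h$ is concave, the negative part of $\phi_\gamma(v)$ is u.i. Fatou's lemma then shows that $\phi_t(h(V))$ is integrable with mean at most zero, contradicting Proposition~\ref{prop:comp}(a).

If $h$ is convex, then $t\le0$, since otherwise $h'$ would blow up in finite time. The differential equation then gives $h'(v)\to0$ as $v\to-\infty$. Hence $h_n(v)\ge-C-v_-/2$, and the positive part of $\phi_\gamma(v)$ is u.i. By Fatou's lemma, $\phi_t(h(V))$ is integrable with mean at least zero. For $t>-1$ this contradicts Proposition~\ref{prop:comp}(b). For $t=-1$ it contradicts \eqref{eq:phi}, which gives the value $-1$.

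So $h$ is affine. It is therefore the identity, and the differential equation gives $g_0=t$.

\step{Case II: concave, $t=-1$.}
By \eqref{eq:blow-}, $h$ is affine with slope $\lim g_-$, and $h_n'\le C$ on $[-\frac12\log n,\infty)$. At most $n^{2/3}$ of the $V_i$ lie below this interval. For those, $v_i\ge-C\log n$ by \eqref{eq:umin}. So $(u-1)v$ is u.i., $h$ is the identity, and $g\to-1$.

\step{Case III: concave, $t=\infty$.}
Here $0<\lambda\le g$, and $h_n'(v)=(g/\gamma)/\{1+e^{g(v-y_n)}\}$ for some $y_n\in(-\infty,\infty]$. If $y_n$ were bounded above by $y$, all $v_i$ would be at most $h_n(y)+\gamma^{-1}\log2=O(1)$, contradicting \eqref{eq:umax}. So $y_n\to\infty$, and $h_n'\le g/\gamma\le2h_n'(0)\le C$. Hence $(u-1)v$ is u.i. and $h$ is not constant, which forces $g\to\infty$. Then $h$ is affine with slope $\lim g/\gamma$, so it is the identity. As $1+\gamma\le u_{\max}\le(\log n)^C$, statement (b) holds with $r=1$.

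\step{Case IV: convex, $t=\infty$.}
By \eqref{eq:blow+}, $h$ is affine with slope $r=\lim g_+/\gamma$, and for $0<V_i<V_{\max}$,
\[
  v_i\le C+CV_i+\gamma^{-1}\log\{1+V_i/(V_{\max}-V_i)\}.
\]
If $E_i\le E_{\max}/2$, this is at most $C+CV_i$. There are at most $n^{2/3}$ other indices, and for those \eqref{eq:as} gives $u_i\le(\log n)^Cn^{5/\gamma}=n^{o(1)}$. This proves the claims on the $u_i$ other than $u_{\max}$. Equations \eqref{eq:path} and \eqref{eq:affine} now give $n^{-1}u_{\max}\log u_{\max}\to\tau(r)$, and in particular $r\le1$.

If $\gamma\le\sqrt n$, then $u_{\max}\le n^{1/2+o(1)}$ by \eqref{eq:umax}, so that $\tau(r)=0=\lim\gamma\log n/n$. If $\gamma>\sqrt n$, then $u_{\max}\le\{1+o(1)\}\gamma$, and $u_{\max}\sim\gamma$ at critical points. Since $u_{\max}\le n$, and $\log u_{\max}\sim\log n$ when $\tau(r)>0$, the remaining claims follow.
\end{proof}

\section{Existence and uniqueness}\label{app:unique}

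Put $\gup=\tau(r^*)\,n/\log n$ and $K_n=[\glo,\gup]$.

\begin{lemma}\label{lem:unique}
Let $g_+\log n/n\to\kappa$. If $\kappa>\kappa^*$, there is no MLE for large $n$. If $\kappa<\kappa^*$, the following hold for large $n$.
\begin{enumerate}[(a)]
\item We have $\tilde\gamma<\gup$ and $S(\gup)<0$, and every MLE lies in $K_n$.
\item At every critical point in $K_n$ with $\gamma\ge\min(\tilde\gamma,-1+n^{-3/5})$, the Hessian is negative definite. In particular, $S$ changes sign there from $+$ to $-$.
\item If $\tilde\gamma\le\glo$, there is no MLE.
\item If $\liminf g>-1$, then $S(\glo)>0$, and $K_n$ contains exactly one critical point, which is the unique MLE.
\item If $\kappa=0$, then, uniformly over the ascending points in $K_n$, the function $h_n$ tends to the identity locally uniformly and $(\gamma-g)/(1+|g|)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each claim is proved by taking a subsequence of offending points and applying Lemma~\ref{lem:limit}. A sequence of MLEs has either $t<\infty$ and $\kappa=0$, or $t=\infty$ and $\kappa=F(r)$. This proves the claim for $\kappa>\kappa^*$. From now on, $\kappa<\kappa^*$.

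(e) If $t=\infty$, then $\tau(r)\le\tau(r^*)$, so $r\ge r^*$ and $\gamma=O(g)$. Hence $\tau(r)=0$ and $r=1$.

(b) Suppose that one of the forms in Lemma~\ref{lem:hess} is nonpositive at a convergent sequence of unit vectors.

\step{Case $-1<t<\infty$.} The $\Pn$-mean of $(1+\gamma-u)k_\gamma(v)$ equals $-\Pn v$, which tends to $-PV=P\{(1+t-E)k_t(V)\}$. The negative part of this function is u.i.\ in the concave case. Its positive part is u.i.\ in the convex case, since $h_n(v)\ge-C_\eps-(1+\eps)v_-$ for every $\eps>0$. As the means converge, the other part is u.i.\ too, and so is $(1+u)k_\gamma(v)$. Moreover, $(u-1-\gamma)j_\gamma(v)$ is bounded below. By Fatou's lemma, the lower limit of \eqref{eq:H1} is at least the corresponding expectation under $P$. For $t>-1/2$ this is \eqref{eq:gram}. For $t\le-1/2$ it is $+\infty$ if $c\ne0$, and it is the form with matrix $J$ if $c=0$. It is positive in all cases, a contradiction.

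\step{Case $t=-1$.} Put $\eps=1+\gamma$. In the convex case, $u_i\ge\min(1,E_i^{1.1})/C$ for all $i$. In the concave case, \eqref{eq:blow-} gives the same bound for all $i$ with $E_i\ge eE_{\min}$, which excludes at most $n^{1/3}$ indices. Over the remaining indices, the average of $u_i^{2\gamma/3}$ is bounded. By H\"older's inequality,
\[
  1/(C\eps)\le M_\gamma\le CM_{2\gamma}^{1/4}+(n^{-2/3}M_{2\gamma})^{1/2}.
\]
The last term is needed only if $\gamma<\tilde\gamma$, and then $\eps\ge n^{-3/5}$. It follows that $\eps^3M_{2\gamma}\to\infty$. By \eqref{eq:H3},
\[
  H\ge(\alpha^2+\beta^2)/C-C|c|(|\alpha|+|\beta|)/\eps+c^2\eps M_{2\gamma}/2,
\]
which is positive definite for large $n$.

\step{Case $t=\infty$.} We have $\tau(r)\le\tau(r^*)$ and $F(r)<\kappa^*$, so $r>r^*$ and $F'(r)<0$. Writing $\tau=\tau(r)$, we have
\begin{equation}\label{eq:Fprime}
  -F'(r)=1-2\tau+r^2\Psi'(1+r),\qquad
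  \min_\alpha P\bigl[e^{h(V)}\{\alpha+\beta h(V)\}^2\bigr]=\beta^2r^2\Psi'(1+r).
\end{equation}
The third term of \eqref{eq:H2} is nonnegative, because
\[
  \Pn u^{2\gamma}(u-1-\gamma)=\Pn\bigl[\{u^\gamma-(1+\gamma)^\gamma\}\,u^\gamma(u-1-\gamma)\bigr].
\]
Put $\bar c=cM_{1+\gamma}$ and normalize so that $(\bar c,\alpha,\beta)$ is a convergent unit vector. The second term of \eqref{eq:H2} tends to $2\bar c\beta$. Let $A=\{u>\sqrt\gamma\}$ and $\xi=cu^\gamma+\alpha+\beta v$. Then $\Pn u^{1+\gamma}\ind_{A^c}\le\sqrt\gamma M_\gamma=o(M_{1+\gamma})$. Together with Lemma~\ref{lem:limit}(b), this gives $\Pn u\ind_A\to0$ and $\Pn u\xi\ind_A\to\bar c+\beta\tau$. By the Cauchy--Schwarz inequality, $\Pn u\xi^2\to\infty$ unless $\bar c=-\beta\tau$ in the limit. In that case, since $cu^\gamma\to0$ in $\Pn$-measure, Fatou's lemma gives
\[
  \liminf H\ge\beta^2(1-2\tau)+P\bigl[e^{h(V)}\{\alpha+\beta h(V)\}^2\bigr].
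\]
If $\beta\ne0$, this is at least $-\beta^2F'(r)>0$. If $\beta=0$, it equals $\alpha^2=1$. This contradiction completes the proof of (b).

\medskip
(a) We have $\tilde\gamma<\gup$ because $\kappa<\kappa^*=r^*\tau(r^*)<\tau(r^*)$. If $S(\gup)\ge0$, then $\gup$ is ascending, and Lemma~\ref{lem:limit}(b) gives $r\ge r^*$. But $r=\kappa/\tau(r^*)<r^*$. So $S(\gup)<0$.

Critical points above $\gup$ have $r<r^*$, hence $F'(r)>0$ and $\tau>0$. Here $u_{\max}\sim\gamma\asymp n/\log n$, and $(u_i/u_{\max})^\gamma\le2^{-\gamma}$ for the other indices. The equation $S=0$ gives $u_{\max}=1+\gamma+O(n^22^{-\gamma})$. In \eqref{eq:H2}, take $\beta=1$, take the minimizing $\alpha$ from \eqref{eq:Fprime}, and choose $c$ such that $\xi=0$ at $u_{\max}$. The four terms tend to $1$, $-2\tau$, $0$ and $r^2\Psi'(1+r)$. So $H\to-F'(r)<0$, and the point is not an MLE.

(c) Suppose $\tilde\gamma\le\glo$ and $S(\glo)\ge0$. Then $\glo$ is ascending and we are in the convex case, so $u_i\ge\min(1,E_i^{1.1})/C$. This gives $M_\gamma\le CE_{\min}^{-0.2}\Pn E^{-0.9}\le Cn^{0.6}$, whereas \eqref{eq:S} gives $M_\gamma\ge n^2/C$. Hence $S(\glo)<0$. By (b), $S$ has no zero in $K_n$.

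(d) By Lemma~\ref{lem:limit}(a), the ascending points stay away from $-1$. So $S(\glo)>0$, and (b) applies to every critical point in $K_n$. Conclude with (a).
\end{proof}

\section{Rates of convergence and limit laws}\label{app:law}

Unless stated otherwise, $\kappa=0$ and $g\to t\in[-1,\infty]$. We abbreviate ``with probability tending to one'' by ``w.h.p.'' The Jacobian of \eqref{eq:coord} at the true parameter is the matrix $A_g$ with first column $(1,0,0)^T$ and remaining columns $B_g$. For $g>-1/2$ we thus have
\[
  \iota_g=A_g\,\Ic(g)^{-1}(\phi_g(V),-\psi(V)^T)^T .
\]

\begin{lemma}\label{lem:cov}
As $g\downarrow-1/2$ or $g\to\infty$, we have $\Ic_{11}\sim\Gamma(2g+1)/g^2$ and $\Ic_{1j}^2=o(\Ic_{11})$ for $j=2,3$. The map $g\mapsto D_g^{-1}\iota_g\in L_2(P)$ extends continuously to $[-1,\infty]$, and none of its components vanishes.
\end{lemma}

\begin{proof}
Use \eqref{eq:gram}. We have $P(k_g')^2=\{\Gamma(2g+1)-2\Gamma(g+1)+1\}/g^2$. As $g\downarrow-1/2$, the quantities $P(Ek_g^2)$ and $\Ic_{1j}$ are bounded. As $g\to\infty$, they are $O(\Gamma(2g+1)/g^3)$ and $O(\Gamma(g+3))$, respectively. Stirling's formula gives the first claim, and hence $\Ic^{-1}\to\diag(0,J^{-1})$.

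The covariance matrix of $\iota_g+B_gJ^{-1}\psi(V)$ is $A_g\{\Ic^{-1}-\diag(0,J^{-1})\}A_g^T$, and $D_g^{-1}A_g$ is bounded. This gives continuity at $-1/2$ and at $\infty$, where $D_g^{-1}B_g$ has a limit with non-zero rows. Continuity elsewhere is clear.
\end{proof}

\begin{lemma}[Regular range]\label{lem:regular}
If $t\in(-1/2,\infty)$, then \eqref{eq:expansion} and the conclusion of Theorem~\ref{thm:joint}(b) hold.
\end{lemma}

\begin{proof}
Fix $\eps>0$ with $t-\eps>-1/2$. For $|\lambda-t|\le\eps$ and $|w-V|\le1$,
\[
  k_\lambda(w)\le C(1+V^2)(1+E^{t-\eps}+E^{t+\eps})\in L_2(P).
\]
The sample maximum of this envelope is $o_\Prob(\sqrt n)$. Consider the ball of radius $K/\sqrt n$ around $(g,0,1)$, for fixed $K$. By the differential equation \eqref{eq:dw}, w.h.p.\ the likelihood is positive on this ball, and $\max_i|w_i-V_i|=o_\Prob(1)$ uniformly on it.

The second derivatives of $\ell$ are continuous functions of $(\lambda,b,a,w)$. Near $(t,0,1,V)$ they are dominated by $C(1+V^4)(1+E^2)(1+E^{2t-2\eps}+E^{2t+2\eps})\in L_1(P)$. So the Hessian of $\Pn\ell$ tends to $-\Ic(t)$ in probability, uniformly on the ball. The normalized score sum converges weakly to $N_3(0,\Ic(t))$, because $\phi_g(V)\to\phi_t(V)$ in $L_2(P)$. Letting $K\to\infty$, Taylor's formula yields a local maximizer with the usual linear expansion and the usual likelihood ratio limit. By Lemma~\ref{lem:unique}(d) it is the MLE. Apply the delta method to \eqref{eq:coord}.
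\end{proof}

For the next four lemmas, $t\in[-1,-1/2]\cup\{\infty\}$. By Lemma~\ref{lem:unique}(e), the ascending points in $K_n$ satisfy $\gamma/g\to1$, $a=h_n'(0)\to1$ and $b=h_n(0)\to0$, uniformly. Define $(s,m,r)$ by $\lambda=g/(1+s)$, $m=b+\gamma^{-1}\log(1+s)$ and $r=g/\gamma$. Then $(s,m,r)\to(0,0,1)$ uniformly over these points, and
\begin{gather}
  v=v^\circ-\gamma^{-1}\log(1+sE^g),\qquad v^\circ=m+rV,\notag\\
  \gamma=g/r,\qquad\mu=(e^{\gamma m}-1-s)/g,\qquad\sigma=e^{\gamma m}/r .\label{eq:coord2}
\end{gather}
The value $s=0$ corresponds to $\tilde\gamma$, and every point satisfies $1+sE_i^g>0$ for all $i$. Put
\[
  f_s=\frac{E^g}{1+sE^g},\qquad q=\frac{E-1-g}{g},\qquad W=1+E^4+|V|,\qquad
  T=\sum_{i=1}^nf_s(E_i)\,\frac{u_i-1-\gamma}{g}.
\]
Then $n\,dL/ds=rT$, so ascending points satisfy $sT\ge0$. Integration by parts gives, for $s>0$,
\begin{equation}\label{eq:drift}
  P(f_sq)=-sPf_s^2 .
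\end{equation}
With $u^\circ=e^{v^\circ}$, we have
\begin{equation}\label{eq:nuis}
  |(u^\circ-1-\gamma)/g-q|\le C(|m|+|r-1|)\,W .
\end{equation}
Finally, put $R=\Pn\{\psi(v)-\psi(v^\circ)\}$. The Jacobian of $(m,r)\mapsto\Pn\psi(m+rV)$ tends to $J$ on shrinking neighbourhoods of $(0,1)$. So \eqref{eq:path} gives
\begin{equation}\label{eq:R}
  (m-\tilde m,\,r-\tilde r)^T=-\{J^{-1}+o(1)\}R .
\end{equation}

\begin{lemma}\label{lem:pert}
Let $g\le\log^3n$. Let $s_n\in(0,1]$ be deterministic and such that
\begin{equation}\label{eq:sn}
  P\{W\log(1+s_nE^g)\}=o(n^{-1/2}),\qquad P(s_nf_{s_n})^2=O(n^{-p})\quad\text{for some }p>1/2 .
\end{equation}
Then $(m,r)=(\tilde m,\tilde r)+o_\Prob(n^{-1/2})$, uniformly over the ascending points in $K_n$ with $|s|\le s_n$.
\end{lemma}

\begin{proof}
If $s\ge0$ or $s_nE_i^g\le1/2$, then $|v_i-v_i^\circ|\le C\log(1+s_nE_i^g)$ and $\max(v_i,v_i^\circ)\le C+2(V_i)_+$. Since $\|\psi'(v)\|\le C(1+e^{2v})$, these indices contribute at most $C\,\Pn\{W\log(1+s_nE^g)\}=o_\Prob(n^{-1/2})$ to $R$.

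The other indices occur only if $s<0$, and their expected proportion is at most $9P(s_nf_{s_n})^2$. If $g>0$, then $S\ge0$, and $v_i^\circ\le v_i\le o(\log n)$ by \eqref{eq:umax}. If $g<0$, then $S\le0$, and $-C\log n\le v_i\le v_i^\circ$ by \eqref{eq:umin}. Also $-C\log n\le v_i^\circ\le C\log\log n$. Thus each such index contributes at most $n^{-1+o(1)}$ to $R$. Apply \eqref{eq:R}.
\end{proof}

\begin{lemma}[Endpoint close to the sample extreme]\label{lem:poisson}
Suppose that $t\in[-1,-1/2)$, or that $\liminf g/\log n>1/2$ and $g\le\log^3n$. Define $s_n$ by $n\,\Prob(s_nE^g>1)=\log^4n$. Then $s_n=o(n^{-1/2})$ and \eqref{eq:sn} holds. W.h.p., all ascending points in $K_n$ satisfy $s>-s_n$, and none has $s=s_n$.
\end{lemma}

\begin{proof}
Write $s_n=y^{-g}$ and $Y=s_nf_{s_n}$, so that $Y^2\le Y\le\log(1+s_nE^g)$. If $t<0$, then $y\sim n^{-1}\log^4n$, and $\log(1+s_nE^g)\le C(y/E)^p$ for fixed $p\in(1/2,|t|)$. If $t=\infty$, then $y=\log n-4\log\log n$. Fix $p\in(1/2,1)$ with $p<\liminf g/\log n$. From $(E/y)^g\le e^{g(E-y)/y}$ we get $\log(1+s_nE^g)\le Cg\,e^{p(E-y)}$. In both cases, $s_n=o(n^{-1/2})$ and $P\{W\log(1+s_nE^g)\}\le n^{-p+o(1)}$, which gives \eqref{eq:sn}.

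W.h.p.\ some $i$ has $s_nE_i^g>1$, and this forces $s>-s_n$. Suppose that $s=s_n$ is an ascending point in $K_n$. For $s>0$ we have $(u-u^\circ)/g\le0$. By \eqref{eq:nuis}, \eqref{eq:gumbel} and Lemma~\ref{lem:pert},
\[
  0\le s_nT\le\sum_{i=1}^nY_iq_i+O_\Prob(n^{-1/2})\sum_{i=1}^nY_iW_i=\sum_{i=1}^nY_iq_i+o_\Prob(1).
\]
By \eqref{eq:drift}, the last sum has mean $-nPY^2\le-\frac14\log^4n$. Since $|q|\le C(1+E)$, truncation at $E=3\log n$ bounds its variance by $C(\log n)^2\,nPY^2+C$. By Chebyshev's inequality, the display has probability tending to zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cons}]
Here $\kappa$ is arbitrary. Part (b) follows from Lemma~\ref{lem:limit} and Lemma~\ref{lem:unique}(a) and (e). Note that $G_\theta=\exp(-e^{h_n(V)})$ and $G_{\theta_n}=\exp(-e^V)$, so locally uniform convergence of $h_n$ to the identity gives uniform convergence of the distribution functions.

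Part (a) is contained in Lemma~\ref{lem:unique} if $\kappa>\kappa^*$ or $\liminf g>-1$. In the other cases, use the identity
\begin{equation}\label{eq:tildelaw}
  \sqrt n(1+\tilde\gamma)=\{\sqrt n(1+g)+\sqrt n(\tilde r-1)\}/\tilde r .
\end{equation}
By \eqref{eq:gumbel}, this converges weakly to $N(\nu,6/\pi^2)$ if $\nu$ is finite, and to $\nu$ otherwise. If $\tilde\gamma\le\glo$, there is no MLE by Lemma~\ref{lem:unique}(c). This settles the case $\nu=-\infty$, so let $g\to-1$.

The ascending points below $\tilde\gamma$ have $s<0$. By Lemmas~\ref{lem:pert} and~\ref{lem:poisson}, they satisfy $\gamma=\tilde\gamma+o_\Prob(n^{-1/2})$, uniformly. Fix $\eps>0$. On the event $\sqrt n(1+\tilde\gamma)>\eps$, up to an event of vanishing probability, all ascending points therefore exceed $-1+n^{-3/5}$. Then $S(\glo)>0$, and by Lemma~\ref{lem:unique}(a) and (b), $K_n$ contains exactly one critical point, which is the unique MLE. Let $\eps\downarrow0$.
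\end{proof}

The proof also shows the following. Up to an event of vanishing probability, if the MLE exists, then
\begin{equation}\label{eq:between}
  \text{all points between $\tilde\gamma$ and $\hat\gamma_n$ are ascending and lie in $K_n$.}
\end{equation}
Write $(\hat s,\hat m,\hat r)$ for the coordinates of the MLE. In the setting of Lemma~\ref{lem:poisson}, \eqref{eq:between} gives $|\hat s|<s_n$ w.h.p.

\begin{lemma}[Gaussian endpoint]\label{lem:gauss}
Suppose that $t=-1/2$, or that $t=\infty$ and $\limsup g/\log n\le1/2$. Define $s_n>0$ by $nP(s_nf_{s_n})^2=1$. Then $s_n=o(n^{-1/2})$, and $Ks_n$ satisfies \eqref{eq:sn} for every $K\ge1$. There are random variables $N_n$ with $(N_n,\sqrt n\,\Pn\psi(V))\dto N(0,1)\otimes N_2(0,J)$ such that
\begin{equation}\label{eq:T}
  s_nT=N_n-s/s_n+o_\Prob(1),
\end{equation}
uniformly over the ascending points in $K_n$ with $|s|\le Ks_n$. Moreover, $\hat s/s_n=N_n+o_\Prob(1)$.
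\end{lemma}

\begin{proof}
Put $Y=s_nf_{s_n}$ and let $Q$ be the probability measure with density $nY^2$ with respect to $P$. We first show that, for every $\eps\in(0,1]$,
\begin{equation}\label{eq:facts}
  n\,\Prob(s_nE^g>\eps),\qquad \sqrt n\,s_nP(WE^g),\qquad Q(q-1)^2,\qquad g^{-2}Q(E^{1/2}+E^{3/2})
\end{equation}
all tend to zero. With $y=(\eps/s_n)^{1/g}$, we have $Y\ge(\eps/2)\min\{1,(E/y)^g\}$.

If $t=-1/2$, this gives $y\to0$ and $4/(n\eps^2)\ge y\int_1^\infty z^{2g}e^{-yz}\,dz$. The integral diverges by Fatou's lemma, so $\Prob(s_nE^g>\eps)\le y=o(1/n)$. Likewise $Pf_{s_n}^2\to\infty$, so $s_n=o(n^{-1/2})$. Since $P(WE^g)$ and $PE^{2g+p}$ are bounded for $p\ge1/2$, the other three limits follow.

If $t=\infty$, we obtain
\[
  \frac4{n\eps^2}\ge e^{-y}\Bigl\{1+\int_0^y(1-z/y)^{2g}e^z\,dz\Bigr\}.
\]
So $y\ge\log n-O(1)\ge\{2-o(1)\}g$, and the integral diverges by Fatou's lemma. Thus $\Prob(s_nE^g>\eps)=e^{-y}=o(1/n)$. Taking $\eps=1$, Stirling's formula gives
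\[
  Pf_{s_n}^2\ge\frac14\int_0^yz^{2g}e^{-z}\,dz\ge e^{-o(g)}\,\Gamma(2g+1).
\]
Hence $\sqrt n\,s_nP(WE^g)\le e^{o(g)}\Gamma(g+5)/\Gamma(2g+1)^{1/2}\to0$. Also, $Q$ is bounded by $e^{o(g)}$ times the Gamma distribution with shape $2g+1$. By exponential concentration of the latter, $E/g\to2$ in $L_2(Q)$. This proves the claim on \eqref{eq:facts}, and \eqref{eq:sn} follows for $Ks_n$.

Put $N_n=\sum_i(Y_iq_i-PYq)$, and note that $nPYq=-1$ by \eqref{eq:drift}. By \eqref{eq:facts}, we have $Y\to0$ in $Q$-probability and $q\to1$ in $L_2(Q)$. So Lindeberg's condition holds, the variance of $N_n$ tends to one, $\max_iY_i=o_\Prob(1)$, and $\sum_iY_i^2q_i\to1$ in probability. The covariance of $N_n$ with $\sqrt n\,\Pn\psi(V)$ is $O(\sqrt n\,PYW)=o(1)$. This gives the joint convergence.

For $s=xs_n$ with $|x|\le K$, we have, uniformly in $i$,
\begin{align*}
  s_nf_s&=\frac{Y}{1+(x-1)Y}=Y-(x-1)Y^2\{1+o_\Prob(1)\},\\
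  \frac{u-1-\gamma}{g}&=q+O_\Prob(n^{-1/2})\,W+O_\Prob(1)\,g^{-2}\,Y(E^{1/2}+E^{3/2}).
\end{align*}
The second line uses \eqref{eq:nuis} and Lemma~\ref{lem:pert}. Multiply, sum over $i$ and apply \eqref{eq:facts} to get $s_nT=(N_n-1)-(x-1)+o_\Prob(1)$. This is \eqref{eq:T}.

If $|\hat s|>Ks_n$, then by \eqref{eq:between} one of the points $\pm Ks_n$ is ascending, and \eqref{eq:T} gives $|N_n|\ge K-o_\Prob(1)$. So $\hat s=O_\Prob(s_n)$. Now apply \eqref{eq:T} at $\hat s$, where $T=0$.
\end{proof}

\begin{lemma}[Very large shapes]\label{lem:large}
If $g>\log^3n$, then w.h.p.\ $-E_{\max}^{-g}<\hat s<0$, and at the MLE,
\[
  R=(0,\delta_n)^T+o_\Prob(\delta_n+n^{-1/2}),\qquad\text{where }\delta_n=n^{-1}g\log g .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:umax}, $u_{\max}\sim\gamma\sim g$, whereas $\max_iu_i^\circ\le\log^2n$. So $\hat s<0$, and $|\hat s|E_{\max}^g<1$ because the likelihood is positive. The gap between the two largest $E_i$ is unit exponential, so it exceeds $(\log n)^{-1/2}$ w.h.p. Then $|\hat s|E_i^g\le(E_i/E_{\max})^g\le n^{-5}$ for all indices but the top one. Hence $R=n^{-1}\psi(\log u_{\max})+O(n^{-1}\log^3n)$.
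\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:an} and Proposition~\ref{prop:edge}]
Let $\kappa=0$ and $g\to t\in[-1,-1/2]\cup\{\infty\}$. Put $\delta_n=n^{-1}g\log g$ if $t=\infty$ and $\delta_n=0$ otherwise. Along subsequences, one of Lemmas~\ref{lem:poisson}, \ref{lem:gauss} and~\ref{lem:large} applies. With Lemma~\ref{lem:pert} and \eqref{eq:R}, we obtain, on the event that the MLE exists,
\begin{equation}\label{eq:final}
  \hat s=o_\Prob(n^{-1/2}),\qquad
  \binom{\hat m}{\hat r}=\binom{\tilde m}{\tilde r}-J^{-1}\binom0{\delta_n}+o_\Prob(\delta_n+n^{-1/2}).
\end{equation}

Suppose that \eqref{eq:range} holds. By Proposition~\ref{prop:cons}, w.h.p.\ the MLE exists and is unique. If $t\in(-1/2,\infty)$, apply Lemma~\ref{lem:regular}. Otherwise, $\delta_n=o(n^{-1/2})$ and $\hat\gamma_n\hat m=o_\Prob(1)$. Expanding \eqref{eq:coord2} shows that the left-hand side of \eqref{eq:expansion} equals $\sqrt n\,D_g^{-1}B_g(\tilde m,\tilde r-1)^T+o_\Prob(1)$. By \eqref{eq:gumbel} and Lemma~\ref{lem:cov}, this gives \eqref{eq:expansion}. The summands in \eqref{eq:expansion} converge in $L_2(P)$, so the normal approximation and statement (b) follow from the central limit theorem.

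If $\sqrt n(1+g)\to\nu\in\R$, then $\hat\gamma_n=\tilde\gamma+o_\Prob(n^{-1/2})$ by \eqref{eq:final}. Up to an event of vanishing probability, the MLE exists if and only if $\tilde\gamma>-1$. So Proposition~\ref{prop:edge}(a) follows from \eqref{eq:tildelaw}. If $g\log n/\sqrt n\to\rho\in(0,\infty]$ and $\kappa=0$, then $\sqrt n\,\delta_n\to\rho/2$, and
\[
  \hat\gamma_n/g-1=1/\hat r-1=-(\tilde r-1)+(6/\pi^2)\,\delta_n+o_\Prob(\delta_n+n^{-1/2}).
\]
This proves Proposition~\ref{prop:edge}(b).

Finally, suppose that \eqref{eq:range} fails. Along a subsequence, either $\nu<\infty$ or $g\log n/\sqrt n\to\rho\in(0,\infty]$. In the first case, the probability that an MLE exists does not tend to one. In the second case, statement (b) of the theorem fails by Proposition~\ref{prop:edge}(b) if $\kappa=0$, and by Proposition~\ref{prop:cons} if $\kappa>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:joint}}\label{app:conf}

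If $g\to t\in(-1/2,\infty)$, both parts follow from Lemma~\ref{lem:regular}. So let $t\in\{-1/2,\infty\}$.

\step{Part (b).} Lemma~\ref{lem:gauss} applies. Regard $L$ as a function of $s$. By \eqref{eq:between} and \eqref{eq:T},
\[
  2n\{L(\hat s)-L(0)\}=2\int_0^{\hat s}rT\,ds=N_n^2+o_\Prob(1).
\]
Further, $2n\{L(0)-\Pn\ell_{\theta_n}\}$ is the likelihood ratio statistic in the Gumbel model, which equals $n\,\Pn\psi(V)^TJ^{-1}\Pn\psi(V)+o_\Prob(1)$. The two terms are asymptotically independent, and their sum converges weakly to $\chi_3^2$.

\step{Part (a).} The stated conditions imply \eqref{eq:range}. The stated convergence implies statement (b) of Theorem~\ref{thm:an}, and hence \eqref{eq:range} too. So we may assume \eqref{eq:range}. Put $(c,\alpha,\beta)^T=A_g^{-1}(\hat\theta_n-\theta_n)$. By \eqref{eq:coord2},
\begin{gather*}
  \alpha=(e^{\hat\gamma_n\hat m}-1-\hat s)/g,\qquad
  \beta=e^{\hat\gamma_n\hat m}(1-1/\hat r)-\hat s,\\
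  c=g(1-1/\hat r)(e^{\hat\gamma_n\hat m}-1)-g\hat s .
\end{gather*}
By \eqref{eq:final}, $\sqrt n(\alpha,\beta)$ and $\sqrt n(\hat m,\hat r-1)$ differ by $o_\Prob(1)$ and converge weakly to $(Z_1,Z_2)\sim N_2(0,J^{-1})$. We have $I_{\theta_n}=A_g^{-T}\Ic A_g^{-1}$, and the standard normal law is rotation invariant. By Lemma~\ref{lem:cov}, the stated convergence is therefore equivalent to
\[
  U_n=\sqrt{n\Gamma(2g+1)}\;c/g
\]
being asymptotically standard normal and independent of $(Z_1,Z_2)$. Put $\rho_n'=g\sqrt{\Gamma(2g+1)/n}$. Then
\[
  U_n=\rho_n'\,n\hat m(\hat r-1)\{1+o_\Prob(1)\}-\sqrt{n\Gamma(2g+1)}\;\hat s .
\]

If $\liminf g/\log n>1/2$, then $\rho_n'\to\infty$. Moreover, $|\hat s|\le(\frac12\log n)^{-g}=o(n^{-2})$ w.h.p., by Lemmas~\ref{lem:poisson} and~\ref{lem:large}. So $U_n/\rho_n'\dto Z_1Z_2$, and $U_n$ is not tight. The condition $\Gamma(2g+3)=o(n)$ fails as well.

Otherwise, Lemma~\ref{lem:gauss} applies. The last term of $U_n$ is then $-\rho_n\{N_n+o_\Prob(1)\}$, where
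\[
  \rho_n^2=\Gamma(2g+1)/Pf_{s_n}^2\ge1 .
\]
Let $N$ be standard normal and independent of $(Z_1,Z_2)$. If $\rho_n+|\rho_n'|\to\infty$, then $U_n/(\rho_n+|\rho_n'|)$ has an atomless limit along a subsequence, so $U_n$ is not tight. If $(\rho_n,\rho_n')\to(\rho,\rho')$, then $U_n\dto\rho'Z_1Z_2-\rho N$, which has variance one only if $\rho=1$ and $\rho'=0$. Hence the stated convergence holds if and only if $\rho_n\to1$ and $\rho_n'\to0$. It remains to translate this condition. Put $y=s_n^{-1/g}$.

If $t=\infty$, then $4(\rho_n')^2\sim\Gamma(2g+3)/n$. If this tends to zero, then $g=o(\log n)$, and $y/g\to\infty$ because $y\ge\log n-O(1)$. Now $\rho_n^{-2}$ is the mean of $\{1+(E/y)^g\}^{-2}$ under the Gamma distribution with shape $2g+1$, so $\rho_n\to1$.

If $t=-1/2$, then $\Gamma(2g+1)\sim1/(1+2g)$ and
\[
  Pf_{s_n}^2=\int_0^\infty(z^{-g}+y^{-g})^{-2}e^{-z}\,dz=\int_y^1z^{2g}\,dz+O(1)=\frac{1-y^{1+2g}}{1+2g}+O(1).
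\]
This is $O(\log(1/y))$ and tends to infinity. So the equation $ny^{-2g}Pf_{s_n}^2=1$ gives $\log(1/y)\sim\log n$. As $\rho_n^{-2}=1-y^{1+2g}+o(1)$, we have $\rho_n\to1$ if and only if $(1+2g)\log n\to\infty$. In that case $\rho_n'\to0$ as well. \qed

\end{document}
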